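# Equisingularity polynomials for families: the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiman and Piene enumerated the curves with up to eight nodes in a family of curves on a family of surfaces, under hypotheses on the codimensions of the equisingular strata. They conjectured that the same hypotheses suffice for every equisingularity type. We settle this conjecture. First, we prove a universal formula for every type, and locate its error term. Second, we show that the conjecture holds for a given type if and only if every degeneration of the type has larger codimension. Third, we show that it holds for all types of codimension $r$ and $\delta$-invariant $\delta$ if and only if $r\le12$ or $r\le\delta+3$. The first counterexamples come from plane quintics.

## 1. Introduction

This paper concerns the enumeration of curves with prescribed singularities on a varying smooth complex surface, and above all the hypotheses under which such an enumeration is correct. Its starting point is the general theorem of Kleiman and Piene [10, Thm. (2.5)].

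Their setting is a smooth projective family of surfaces $\pi\colon F\to Y$ over an equidimensional Cohen–Macaulay base, with a relative effective divisor $D$. The equisingularity type of a reduced fiber $D_y$ is recorded by a minimal Enriques diagram $\mathbf D$, which has an expected codimension $\operatorname{cod}\mathbf D$. Write $Y(\mathbf D)$ for the locus of fibers with diagram $\mathbf D$, and $Y(\infty)$ for the locus of nonreduced fibers. Given $r$, they make two hypotheses:

- **(H1)** $\operatorname{cod}Y(\infty)\ge r+1$;
- **(H2)** $\operatorname{cod}Y(\mathbf D')\ge\min(r+1,\operatorname{cod}\mathbf D')$ for every diagram $\mathbf D'$.

Their theorem says that, for $r\le8$, the $r$-nodal fibers are enumerated by a cycle whose class is a universal polynomial in the classes
$$y(a,b,c):=\pi_*v^aw_1^bw_2^c,\qquad\text{where } v:=c_1(\mathcal O_F(D))\text{ and }w_i:=c_i(\Omega^1_{F/Y}).$$
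The proof was completed in [12], with one more genericity assumption when $r=8$. The attraction of (H1) and (H2) is that they involve neither ampleness nor transversality. In [10, Rmk. (2.7)], Kleiman and Piene defined a cycle $U(\mathbf D)$ for an arbitrary diagram $\mathbf D$ of codimension $r$. They conjectured that, under (H1) and (H2), its class too is a universal polynomial in the $y(a,b,c)$.

Universal polynomials have since been found under other hypotheses. For sufficiently ample linear systems on a fixed surface, nodes were treated by Tzeng [22] and by Kool, Shende and Thomas [13], and arbitrary types by Li and Tzeng [15] and by Rennemo [20]. Laarakker [14] treated any number $r$ of nodes in a family over a complete base, assuming $r$-very ampleness on the fibers. Kazarian [7] found the general shape of multisingularity formulas by a topological argument. Ohmoto [17] proved that such formulas exist, with rational coefficients, for proper maps of smooth varieties; they represent the actual loci when the map is suitably generic. None of these results decides whether (H1) and (H2) suffice.

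Our first main result, Theorem (2.2), applies to every $\mathbf D$. It provides a universal polynomial of Kazarian's shape, and says what that polynomial counts besides $U(\mathbf D)$. The error is a nonnegative cycle, carried by the fibers whose singularities are not of type $\mathbf D$ but can be deformed locally to type $\mathbf D$. We call such fibers *degenerations* of $\mathbf D$.

Our second main result, Theorem (4.1), is a criterion. The conjecture is true for $\mathbf D$ if and only if every degeneration of $\mathbf D$ has a diagram of larger codimension. When this condition fails, the conjecture already fails for linear systems of plane curves of high degree.

Our third main result, Theorem (5.1), gives the exact range. The conjecture is true for all diagrams of codimension $r$ and $\delta$-invariant $\delta$ if and only if
$$r\le12\qquad\text{or}\qquad r\le\delta+3.$$
Thus Kleiman and Piene's theorem extends, with its hypotheses unchanged, to every type of codimension at most 12. It also extends to any number of nodes accompanied by, for instance, up to three cusps, tacnodes or ordinary triple points. On the other hand, it fails for $2\mathbf D_6+\mathbf A_1$, where $r=13$ and $\delta=9$. It even fails for curves with 28 nodes and 24 cusps. Outside the stated range, we do not list the individual diagrams that satisfy the criterion.

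The failure has a classical source. As Pham [18] discovered, special members of an equisingularity class can have deformations that the general member lacks, and (H2) cannot see these members. The positive result rests on a duality argument of the kind used by Looijenga [16] and Wirthmüller [24]. Remarks (3.4) and (5.6) say more about the origin of the methods.

Section 2 proves the general theorem, and Section 3 constructs its polynomials by letting singular points collide. Section 4 proves the criterion, and Section 5 determines the range.

## 2. The general theorem

In this section we prove Theorem (2.2), granting Proposition (3.1) and Lemma (3.2) of the next section.

Let $F/Y$ and $D$ be as in the introduction. Schemes are separated and of finite type over $\mathbf C$, and Chow groups have integer coefficients. The codimension of a constructible subset of $Y$ is $\dim Y$ minus its dimension; the empty set has infinite codimension. For a polynomial $b$ in $v,w_1,w_2$, the class $\pi_*b$ acts on $A_*Y$ by $\alpha\mapsto\pi_*(b\cap\pi^*\alpha)$. The variables $v,w_1,w_2$ have weights $1,1,2$.

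For minimal Enriques diagrams and their characters $\operatorname{cod}$, $\delta$ and $\mu$, see [10, §2]. We write disjoint unions of diagrams as sums. Only finitely many diagrams occur in a given family [10, Lem. (2.4)].

A *multigerm* $C$ is a finite list of germs of reduced singular plane curves. A reduced curve on a smooth surface determines one. We write $\operatorname{cod}C$, $\delta(C)$ and $\mu(C)$ for the characters of the diagram of $C$. Let $(\Lambda,0)$ be the base of the miniversal deformation of $C$. It is the product of the bases for the individual germs, and it is smooth of dimension the total Tjurina number $\tau(C)$. We use three standard facts, valid near $0$; see [6, Ch. II], and for the third also [23] and [9, Cor. (3.3)].

- **(A)** At each point of $\Lambda$, the Kodaira–Spencer map to the sum of the Tjurina algebras of the fiber is surjective. So the singularities of the fiber can be deformed independently.
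- **(B)** The total $\delta$ and the total $\mu$ of a fiber are at most those of $C$. For $\mu$, equality holds exactly on the equisingular stratum. Along it, each germ of $C$ remains a single singular point, which moves holomorphically and keeps its diagram.
- **(C)** The equisingular stratum is smooth of codimension $\operatorname{cod}C$.

Consequently, each of the constructible sets $\Lambda(\mathbf D)$ is empty or smooth of pure codimension $\operatorname{cod}\mathbf D$, and its tangent spaces contain the kernels of the Kodaira–Spencer maps.

Say that $C$ *deforms to* $\mathbf D$ if $0$ lies in the closure of $\Lambda(\mathbf D)$. If, in addition, the diagram of $C$ is not $\mathbf D$, call $C$ a *degeneration* of $\mathbf D$. These notions depend on the analytic type of $C$. Set
$$Y^+(\mathbf D):=\{\,y\in Y-Y(\infty)\mid D_y\text{ is a degeneration of }\mathbf D\,\}.$$

The complete ideals with diagram $\mathbf D$ on the fibers of $F/Y$ form a $Y$-smooth subscheme $H(\mathbf D)$ of $\operatorname{Hilb}_{F/Y}$; see [11, §5]. Let $Z(\mathbf D)$ be the part of $H(\mathbf D)\cap\operatorname{Hilb}_{D/Y}$ that lies over $Y(\mathbf D)$; it is open by Lemma (2.4). Let $U(\mathbf D)$ be the image in $Y$ of the fundamental cycle of the closure of $Z(\mathbf D)$. This is the cycle of the conjecture; see Remark (2.5).

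Finally, let $\mathbf D^1,\dots,\mathbf D^\rho$ be the connected components of $\mathbf D$, and set $I:=\{1,\dots,\rho\}$. For $B\subset I$, set $\mathbf D^B:=\sum_{i\in B}\mathbf D^i$. Let $n(\mathbf D)$ be the number of permutations of $I$ that preserve the isomorphism types of the $\mathbf D^i$. Given a polynomial $b_{\mathbf D'}$ for each nonempty diagram $\mathbf D'$, set
$$P_{\mathbf D}:=\sum_\beta\ \prod_{B\in\beta}\pi_*b_{\mathbf D^B},\tag{2.1}$$
where $\beta$ runs over the partitions of $I$. If $\mathbf D=r\mathbf A_1$, then $n(\mathbf D)=r!$ and $P_{\mathbf D}$ is the $r$th Bell polynomial in the $\pi_*b_{q\mathbf A_1}$.

**Theorem (2.2).** *There are polynomials $b_{\mathbf D}\in\mathbf Z[v,w_1,w_2]$, weighted homogeneous of degree $\operatorname{cod}\mathbf D+2$ and independent of the family, with the following property. Given $\mathbf D$, set $r:=\operatorname{cod}\mathbf D$, and assume*
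$$\operatorname{cod}Y(\infty)\ge r+1,\qquad\operatorname{cod}Y(\mathbf D)\ge r,\qquad\operatorname{cod}Y^+(\mathbf D)\ge r.$$
*Then $Y(\mathbf D)$ is empty or of pure codimension $r$, its closure is the support of $U(\mathbf D)$, and*
$$P_{\mathbf D}\cap[Y]=n(\mathbf D)\,[U(\mathbf D)]+[U^+].$$
*Here $U^+$ is a nonnegative cycle whose components are exactly the components of codimension $r$ of the closure of $Y^+(\mathbf D)$. In particular, the formula*
$$n(\mathbf D)\,[U(\mathbf D)]=P_{\mathbf D}\cap[Y]\tag{2.2.1}$$
*holds if $\operatorname{cod}Y^+(\mathbf D)\ge r+1$. If $Y$ is projective, it holds only then.*

**Proof.** Set $J_k:=\mathbf C[[x,y]]/(x,y)^k$. For each connected diagram, fix an integer $k\ge\mu+2$ such that the complete ideals with that diagram contain $(x,y)^k$. By finite determinacy, whether a germ has that diagram depends only on its image in $J_k$. Let $k_i$ be the integer chosen for $\mathbf D^i$.

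Let $\Sigma_i^\circ\subset J_{k_i}$ be the set of jets with diagram $\mathbf D^i$, and $\Sigma_i$ its closure. Apply (B) and (C) to the versal family of all polynomials of degree less than $k_i$. They show that $\Sigma_i^\circ$ is smooth, open in $\Sigma_i$, and of pure codimension $\operatorname{cod}\mathbf D^i+2$.

Set $L:=\mathcal O_F(D)$, and let $J_k(F)$ be its bundle of relative principal parts of order $k-1$. The sets $\Sigma_i^\circ$ and $\Sigma_i$ are invariant under coordinate changes and multiplication by units. So they define locally trivial fibrations $\Sigma_i^\circ(F)\subset\Sigma_i(F)$ inside $J_{k_i}(F)$.

Let $q\colon F^I\to Y$ be the fiber power, and $F^I_\circ$ the open set of tuples of distinct points. On $F^I\times_YF$, let $\mathcal I_i$ be the ideal of the graph of the projection $p_i\colon F^I\to F$. Let $\mathcal P$ be the direct image on $F^I$ of
$$L\Big/\Bigl(\prod_i\mathcal I_i^{k_i}\Bigr)L.$$
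It is coherent, and it is $Y$-flat by Lemma (3.2). There is a natural map $\mathcal P\to\bigoplus p_i^*J_{k_i}(F)$, which is an isomorphism over $F^I_\circ$.

By a *cover* of a coherent sheaf, we mean a surjection onto it from a vector bundle. Every $Y$-flat coherent sheaf $\mathcal G$ on $F^I$ has one, namely $(q^*q_*\mathcal G(n))(-n)$ for a relatively ample twist with $n\gg0$.

Take a cover $E$ of $\mathcal P$. Pull the fundamental cycle of $\prod\Sigma_i(F)$ back to $E|F^I_\circ$, and close it up in $E$. The result is a nonnegative cycle $\mathcal Z$ of pure codimension $r+2\rho$. Let $z\in A_*(F^I)$ be the class whose pullback to $E$ is $[\mathcal Z]$. Any two covers $E,E'$ are dominated by a third, namely a cover of $E\times_{\mathcal P}E'$, and $\mathcal Z$ is compatible with pullback. Hence $z$ is independent of $E$. For the same reason, whether a point of $E$ lies in $\operatorname{Supp}\mathcal Z$ depends only on its image in the fiber of $\mathcal P$.

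Define $b_{\mathbf D}$ to be the polynomial $b(\Sigma_1,\dots,\Sigma_\rho)$ of Proposition (3.1). Its degree is $r+2$. Pushing the formula of that proposition down to $Y$ gives
$$q_*z=P_{\mathbf D}\cap[Y].$$

The equation $s$ of $D$ induces a section of $\mathcal P$. After adding a trivial summand to $E$, we may lift it to a section $\sigma$ of $E$. Set $T:=\sigma^{-1}(\operatorname{Supp}\mathcal Z)$ and $d:=\dim Y$. Then $z$ is the image of the refined class $\sigma^![\mathcal Z]\in A_{d-r}(T)$, and every component of $T$ has dimension at least $d-r$.

By Lemma (2.3) below, away from $Y(\infty)$ the map $T\to Y$ is finite, with image $Y(\mathbf D)\cup Y^+(\mathbf D)$. So each component of $T$ that does not lie over $Y(\infty)$ has dimension exactly $d-r$. It therefore appears in $\sigma^![\mathcal Z]$ with positive multiplicity [5, Prop. 7.1]. The rest of $\sigma^![\mathcal Z]$ pushes forward to zero, as $\dim Y(\infty)<d-r$.

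By the same lemma, $T^\circ:=T\cap q^{-1}Y(\mathbf D)$ is open in $T$. So $Y(\mathbf D)$ is empty or of pure codimension $r$. Let $U^+$ be the pushforward of the contribution of the components that miss $T^\circ$. It has the asserted components.

At a point of $T^\circ$, the $\rho$ points are distinct, and the jets of $s$ lie in the $\Sigma_i^\circ(F)$. Give $T^\circ$ the scheme structure of the preimage of $\prod\Sigma_i^\circ(F)$. Near $\sigma(T^\circ)$, the cycle $\mathcal Z$ is the fundamental cycle of a scheme that is smooth over $Y$, so Cohen–Macaulay. Hence $\sigma^![\mathcal Z]$ restricts to $[T^\circ]$, again by [5, Prop. 7.1]. By Lemma (2.4), the closure of this cycle pushes forward to $n(\mathbf D)U(\mathbf D)$. This proves the main formula.

The last assertion holds because a nonzero nonnegative cycle on a projective scheme has positive degree. ∎

**Lemma (2.3).** *Keep the above notation, but drop the assumptions on codimension. Let $y\in Y-Y(\infty)$.*

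*(i) The fiber $T_y$ is finite, and it is nonempty if and only if $D_y$ deforms to $\mathbf D$.*

*(ii) If $y\in Y(\mathbf D)$, then $T_y$ consists of the tuples of distinct points $x_i$ such that $D_y$ has diagram $\mathbf D^i$ at $x_i$.*

*(iii) The set $Y(\infty)\cup Y^+(\mathbf D)$ is closed.*

**Proof.** By Lemma (3.2), the fiber over $y$ of $\operatorname{Supp}\mathcal Z$ is the corresponding set for the surface $F_y$. So in (i) and (ii), we may assume $Y$ is a point.

Fix a tuple $(x_i)$. Choose an affine open set that contains the $x_i$ and the singular points of $D$, and on which $L$ is trivial. On it, choose a finite-dimensional space $M$ of functions that contains $s$, generates $\mathcal P$, and maps onto the sum of the Tjurina algebras of $D$. Use the trivial bundle with fiber $M$ as a cover. Then $(x_i)\in T$ if and only if there are sequences $s^\nu\to s$ in $M$ and $x_i^\nu\to x_i$ such that, for each $\nu$, the $x_i^\nu$ are distinct and $s^\nu$ has diagram $\mathbf D^i$ at $x_i^\nu$.

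Suppose such sequences exist. Then each $x_i$ is a singular point of $D$; hence $T$ is finite. By (A), any further singularities of $s^\nu$ near those of $D$ can be smoothed. So $D$ deforms to $\mathbf D$. Conversely, if $D$ deforms to $\mathbf D$, then such sequences exist for some tuple, because $(M,s)\to(\Lambda,0)$ is a submersion. Thus (i) holds.

Suppose $D$ has diagram $\mathbf D$. Then the Milnor numbers at the $x_i^\nu$ already add up to $\mu(D)$. By (B), the $x_i$ are distinct and have the diagrams $\mathbf D^i$. The converse is clear. Thus (ii) holds.

The sets $Y(\infty)$ and $q(T)$ are closed. Off $Y(\infty)$, by (i) and (B), the set $Y^+(\mathbf D)$ is cut out of $q(T)$ by the closed condition $\mu(D_y)>\mu(\mathbf D)$. Thus (iii) holds. ∎

**Lemma (2.4).** *The scheme $H(\mathbf D)\cap\operatorname{Hilb}_{D/Y}$ maps into $q(T)$, and $Z(\mathbf D)$ is open in it. Moreover, $T^\circ$ is an étale covering of $Z(\mathbf D)$ of degree $n(\mathbf D)$.*

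**Proof.** Numbering the roots compatibly with their types gives an étale covering $\widetilde H\to H(\mathbf D)$ of degree $n(\mathbf D)$, and a map $\widetilde H\to F^I_\circ$. The construction of $H(\mathbf D)$ in [11] is by successive blowups, and commutes with base change and with étale maps. So, in étale coordinates, $\widetilde H$ is the product of $F^I_\circ$ with smooth varieties $H_i$, where $H_i$ parameterizes the complete ideals of $\mathbf C[[x,y]]$ with diagram $\mathbf D^i$.

Let $S_i\to H_i$ be the vector bundle of pairs consisting of an ideal and an element of $J_{k_i}$ lying in it. The preimage of $\operatorname{Hilb}_{D/Y}$ in $\widetilde H$ is the pullback of the associated fibration $\prod S_i(F)$ along the jets of $s$. A general element of each ideal has diagram $\mathbf D^i$, so $S_i$ maps into $\Sigma_i$. This proves the first assertion, and the openness follows from Lemma (2.3).

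A germ with diagram $\mathbf D^i$ lies in exactly one complete ideal with that diagram; see [12, proof of Lem. 2.6]. So $S_i\to\Sigma_i$ is bijective over $\Sigma_i^\circ$. There, source and target are smooth of the same pure dimension. Since the characteristic is $0$, the map is an isomorphism over $\Sigma_i^\circ$ by Zariski's main theorem. Hence the preimage of $Z(\mathbf D)$ in $\widetilde H$ is isomorphic to $T^\circ$. ∎

**Remark (2.5).** Kleiman and Piene push down all of $H(\mathbf D)\cap\operatorname{Hilb}_{D/Y}$. The components we have omitted have dimension at least $\dim Y-r$, and they lie over $Y(\infty)\cup Y^+(\mathbf D)$. So they contribute nothing when that set has codimension more than $r$. If they did contribute under (H1) and (H2), the support would exceed the closure of $Y(\mathbf D)$, contrary to the conjecture. Thus the omission affects neither the positive nor the negative results below.

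The Cohen–Macaulay hypothesis served only to identify intersection multiplicities with lengths. It can be dropped if $U(\mathbf D)$ is defined by the multiplicities in $\sigma^![\mathcal Z]$.

## 3. Colliding points

In this section we compute the class $z$ of Section 2. The induction requires conditions that involve auxiliary jets, so we first enlarge the setting. Here $L$ may be any line bundle on $F$.

Let $G$ be the group generated by the automorphisms and the units of $\mathbf C[[x,y]]$. On any finite direct sum $V$ of spaces $J_k$, it acts through a connected linear algebraic group, which is an extension of $GL_2\times\mathbf G_m$ by a unipotent group. Let $V(F)$ be the corresponding sum of bundles $J_k(F)$. An invariant cycle $\Sigma$ on $V$ defines a cycle $\Sigma(F)$ on $V(F)$. It is $[F]\times\Sigma$ in each trivialization given by étale coordinates and a generator of $L$.

A *condition* consists of an integer $k\ge1$, such a sum $V$ (possibly zero), and an invariant cycle $\Sigma$ of pure codimension on $J_k\oplus V$. The equivariant class of $\Sigma$ is a polynomial $\langle\Sigma\rangle\in\mathbf Z[v,w_1,w_2]$ of degree $\operatorname{cod}\Sigma$. The class of $\Sigma(F)$ is the pullback of $\langle\Sigma\rangle\cap[F]$, and similarly for products of conditions on fiber powers of $F$; see [4].

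Let $\Sigma_I=(\Sigma_i)_{i\in I}$ be a finite nonempty family of conditions, with $\Sigma_i$ on $J_{k_i}\oplus V_i$. Form $\mathcal P$ on $F^I$ as before, and set
$$\mathcal Q:=\mathcal P\oplus\bigoplus_ip_i^*V_i(F).$$
On a cover of $\mathcal Q$, let $\mathcal Z(\Sigma_I)$ be the closure of the pullback of $\prod\Sigma_i(F)$ over $F^I_\circ$. Let $z(\Sigma_I)\in A_*(F^I)$ be the corresponding class. As before, it is independent of the cover.

For $B\subset I$, write $\Sigma_B$ for the subfamily. For a partition $\beta$ of $I$, let $\Delta_\beta\colon F^\beta\to F^I$ be the polydiagonal.

**Proposition (3.1).** *To each family $\Sigma_I$ one can attach a polynomial $b(\Sigma_I)\in\mathbf Z[v,w_1,w_2]$, homogeneous of degree $\sum\operatorname{cod}\Sigma_i-2(|I|-1)$ and independent of the indexing, such that for all $F/Y$ and $L$,*
$$z(\Sigma_I)=\sum_\beta\Delta_{\beta*}\Bigl(\prod_{B\in\beta}p_B^*\,b(\Sigma_B)\cap[F^\beta]\Bigr).$$

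**Proof.** Let $R_B$ be the condition attached to $\Sigma_B$ in Lemma (3.3) below. For a single condition, set $b(\Sigma):=\langle\Sigma\rangle$. For $|I|\ge2$, define $b(\Sigma_I)$ by
$$\sum_\beta b\bigl((R_B)_{B\in\beta}\bigr)=0.\tag{3.1.1}$$
The term of the finest partition is $b(\Sigma_I)$, and every other term involves fewer conditions. So (3.1.1) is a recursion. It yields an integer polynomial of the stated degree.

Denote the right side of the asserted formula by $z'(\Sigma_I)$. Expand $\sum_\beta\Delta_{\beta*}z'((R_B)_{B\in\beta})$, and collect the terms according to the resulting coarser partition $\gamma$ of $I$. We obtain
$$\sum_\gamma\Delta_{\gamma*}\Bigl(\prod_{A\in\gamma}p_A^*\Bigl(\sum_{\alpha}b\bigl((R_B)_{B\in\alpha}\bigr)\Bigr)\cap[F^\gamma]\Bigr),$$
where $\alpha$ runs over the partitions of $A$. By (3.1.1), the inner sum vanishes unless $A$ is a singleton. So the total is $\prod p_i^*\langle\Sigma_i\rangle\cap[F^I]$.

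Thus $z'$ satisfies the same relation (3.3.1) as $z$ does. By induction on $|I|$, the terms of the two relations agree for every partition but the finest. Hence they agree for the finest too. ∎

We compare every family with the *model*, in which $Y$ is a point, $F=\mathbf A^2$, and $L$ is trivial. The model is affine, so covers exist there, and all our cycles make sense.

**Lemma (3.2).** *Every closed point of $F^I$ has a neighborhood $U$ with a map $\psi\colon U\to(\mathbf A^2)^I$ such that $U\to Y\times(\mathbf A^2)^I$ is étale, and such that the following are pulled back from the model:*

*(i) the polydiagonals;*

*(ii) the sheaf $\mathcal Q$, with its maps to the bundles $p_i^*(J_{k_i}\oplus V_i)(F)$;*

*(iii) the cycles defined by the $\Sigma_i$ on those bundles.*

*In particular, $\mathcal Q$ is $Y$-flat. The identifications come from étale coordinates and a generator of $L$. At a point of the small diagonal, these may be chosen arbitrarily, even when $F$ is the model itself.*

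**Proof.** The points of the given tuple lie in an affine open set $F'$ on which $L$ is trivial. Choose two functions that are coordinates on the fiber at each of these points and that separate the distinct ones. After we shrink $F'$, they define an étale map $\varphi\colon F'\to Y\times\mathbf A^2$.

The diagonal is open and closed in $F'\times_{Y\times\mathbf A^2}F'$. Remove from $F'^I$ the tuples for which some pair of entries lies in the complement of that diagonal. Let $U$ be what remains, and let $\psi$ be induced by $\varphi$. Then (i) holds.

Over $U$, the subscheme defined by $\prod\mathcal I_i^{k_i}$ is an open and closed part of the preimage of its counterpart in $U\times\mathbf A^2$. So its map to that counterpart is étale. The map is also bijective, hence an isomorphism. The same argument applies to each power of a single $\mathcal I_i$. Thus (ii) holds, and (iii) holds by invariance. ∎

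**Lemma (3.3).** *To each family $\Sigma_I$ one can attach a single condition $R_I$, of codimension $\sum\operatorname{cod}\Sigma_i-2(|I|-1)$ and independent of the indexing, such that $R_{\{i\}}=\Sigma_i$ and such that, for all $F/Y$ and $L$,*
$$\prod_ip_i^*\langle\Sigma_i\rangle\cap[F^I]=\sum_\beta\Delta_{\beta*}\,z\bigl((R_B)_{B\in\beta}\bigr).\tag{3.3.1}$$

**Proof.** Set $\mathcal Q':=\mathcal Q\oplus\bigoplus p_i^*J_{k_i}(F)$, and take a cover $E$ of it. A point of $E$ over $(x_i)$ determines, for each $i$, a jet $f_i$ at $x_i$ coming from $\mathcal P$, a vector $u_i$ of $V_i(F)$, and a second jet $g_i$. For $t\in\mathbf C$, define a bundle map
$$\theta_t\colon E\to\bigoplus_ip_i^*(J_{k_i}\oplus V_i)(F)\qquad\text{by}\qquad\theta_t:=(f_i+tg_i,\ u_i)_{i\in I}.$$
For $t\ne0$, it is surjective over all of $F^I$.

Pull $\prod\Sigma_i(F)$ back to $E\times(\mathbf A^1-0)$, and close it up in $E\times\mathbf A^1$. Let $W_t$ be the specialization of this cycle at $t$. These cycles are compatible with change of cover. The cycle $W_0$ is rationally equivalent to $W_1$, whose class is the pullback of the left side of (3.3.1).

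Write $W_0=\sum_\beta W^\beta$. Here $W^\beta$ collects the components at whose generic point $x_i=x_j$ holds exactly when $i$ and $j$ lie in one block of $\beta$. For $B\subset I$, set
$$k_B:=\sum_{i\in B}k_i\qquad\text{and}\qquad V_B:=\bigoplus_{i\in B}(V_i\oplus J_{k_i}).$$
Then $\mathcal Q'|F^\beta$ is the sheaf $\mathcal Q$ belonging to any family of conditions on the spaces $J_{k_B}\oplus V_B$ for $B\in\beta$, and $E|F^\beta$ is a cover of it. We will find conditions $R_B$ on these spaces such that
$$W^\beta=\mathcal Z\bigl((R_B)_{B\in\beta}\bigr).\tag{3.3.2}$$
Taking classes then gives (3.3.1).

Flat pullback of cycles commutes with closing up, with specializing, and with sorting components by polydiagonals. So, by Lemma (3.2), it suffices to treat the model.

First consider the partition with one block. Translation by a section of the kernel of $E\to\mathcal Q'$ preserves every $\theta_t$, so it preserves $W^{\{I\}}$. On the small diagonal, these sections generate the kernel of the bundle surjection
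$$E|\mathbf A^2\to\mathcal Q'|\mathbf A^2=\mathbf A^2\times(J_{k_I}\oplus V_I).$$
Hence $W^{\{I\}}$ is the pullback of a cycle on the target, and that cycle is independent of the cover. It is invariant under the translations of $\mathbf A^2$, so it has the form $\mathbf A^2\times R_I$. The codimension of $R_I$ is as stated.

Now apply Lemma (3.2) to the model itself, using arbitrary coordinates and an arbitrary generator of $L$ near the origin. The cycle is again $\mathbf A^2\times R_I$ in the new trivialization. Comparing the fibers at the origin shows that $R_I$ is $G$-invariant. Define each $R_B$ likewise from $\Sigma_B$.

Next consider any $\beta$. Restrict to the open set where $x_i\ne x_j$ whenever $i$ and $j$ lie in different blocks. There $\mathcal Q'$ is the direct sum of the corresponding sheaves for the blocks. So we may use the direct sum of covers for the blocks, and then $\theta_t$ is the product of the corresponding maps.

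By linearity, assume the $\Sigma_i$ are varieties. For each block, the closed-up cycle is then a variety flat over $\mathbf A^1$. The fiber product of these varieties over $\mathbf A^1$ is flat too. So it is the closure of its part over $\mathbf A^1-0$, and its fiber at $0$ is the product of their fibers. Hence, on our open set, $W_0$ is the product of the cycles $W_0$ for the blocks. Its part over $F^\beta$ is therefore the pullback of $\prod R_B(F)$ over $F^\beta_\circ$. Closing up gives (3.3.2).

Finally, if $I=\{i\}$, then $\theta_0$ is surjective too, and the construction yields $\Sigma_i\times J_{k_i}$. Deleting a free factor from a condition changes no class $z$, since a cover of the larger sheaf is a cover of the smaller one. So we may take $R_{\{i\}}:=\Sigma_i$. ∎

**Remark (3.4).** The sum over partitions is Kazarian's formula [7], and the $b_{\mathbf D}$ play the role of his residual polynomials. For nodes on a fixed surface, Qviller [19] explained this shape by sorting an excess intersection according to polydiagonals. The family $W_t$ is a form of Fulton and MacPherson's deformation to the normal cone [5, Chs. 5 and 11]. We have given a direct proof because we need singular bases, and because we must know exactly which fibers contribute.

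## 4. The criterion

Call a diagram $\mathbf D$ *strict* if $\operatorname{cod}C>\operatorname{cod}\mathbf D$ for every multigerm $C$ that is a degeneration of $\mathbf D$. In this section we prove that the conjecture holds for exactly the strict diagrams. Then we give an example where (2.2.1) holds for all diagrams.

**Theorem (4.1).** *Let $\mathbf D$ be a nonempty diagram, and set $r:=\operatorname{cod}\mathbf D$.*

*(i) Suppose $\mathbf D$ is strict. Then, in every family satisfying* (H1) *and* (H2)*, the cycle $U(\mathbf D)$ has pure codimension $r$, its support is the closure of $Y(\mathbf D)$, and* (2.2.1) *holds.*

*(ii) Suppose $\mathbf D$ is not strict. Then, for every large $m$, there are two $r$-dimensional linear systems of plane curves of degree $m$ that satisfy* (H1) *and* (H2)*, and on which the cycles $U(\mathbf D)$ are reduced, but of different degrees. Hence no polynomial in the $y(a,b,c)$ gives $[U(\mathbf D)]$ in all families satisfying* (H1) *and* (H2)*, even up to numerical equivalence.*

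**Proof.** In (i), the set $Y^+(\mathbf D)$ lies in a finite union of sets $Y(\mathbf D')$ with $\operatorname{cod}\mathbf D'\ge r+1$. So (H2) gives $\operatorname{cod}Y^+(\mathbf D)\ge r+1$, as well as $\operatorname{cod}Y(\mathbf D)\ge r$. Thus Theorem (2.2) applies.

In (ii), take a degeneration $C$ of $\mathbf D$ with $\operatorname{cod}C\le r$. Let $\Pi$ be the projective space of plane curves of degree $m$. Choose one point of the plane for each germ of $C$, and prescribe there a jet of high order of its equation. For large $m$, the forms of degree $m$ realize all collections of jets of that order, and the forms with vanishing jets have no other base points. By Bertini's theorem and finite determinacy, a general form with the prescribed jets defines a curve $C_0$ whose multigerm is $C$. Moreover, $\Pi$ deforms this multigerm versally. So $C_0$ lies in the closure $X$ of $\Pi(\mathbf D)$.

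By [10, Lem. (3.3) and proof of Thm. (3.1)], for $m\ge r/2+1$ the family over $\Pi$ satisfies (H1) and (H2), and $\Pi(\mathbf D)$ is smooth of pure codimension $r$. For large $m$, the scheme $Z(\mathbf D)$ for $\Pi$ is open in a projective bundle over the corresponding scheme $H(\mathbf D)$ of the plane. So it is smooth and equidimensional. It maps bijectively, hence isomorphically, onto $\Pi(\mathbf D)$. Therefore, for any linear subspace $Y\subset\Pi$, the scheme $Z(\mathbf D)$ is $Y\cap\Pi(\mathbf D)$.

Let $Y_1$ be a general $r$-plane in $\Pi$, and $Y_2$ a general $r$-plane through $C_0$. The projective group of $\Pi$ is transitive, and the stabilizer of $C_0$ is transitive on $\Pi-\{C_0\}$. So Kleiman's transversality theorem [8] applies to both $Y_1$ and $Y_2-\{C_0\}$. Each of them meets $\Pi(\infty)$ and every $\Pi(\mathbf D')$ properly, meets $\Pi(\mathbf D)$ transversally, and misses $X-\Pi(\mathbf D)$.

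Hence $Y_1$ satisfies (H1) and (H2). So does $Y_2$, because the one remaining point $C_0$ has codimension $r\ge\operatorname{cod}C$ in it. On both, $U(\mathbf D)$ is reduced. By Bézout's theorem, its degree on $Y_1$ is $\deg X$. Its degree on $Y_2$ is $\deg X$ minus the intersection multiplicity of $X$ and $Y_2$ at $C_0$, and that multiplicity is positive.

For both systems, $F=\mathbf P^2\times\mathbf P^r$ and $\mathcal O_F(D)=\mathcal O(m,1)$. So the classes $y(a,b,c)$ are the same. ∎

**Example (4.2).** The extra hypothesis on $Y^+(\mathbf D)$ often holds even when $\mathbf D$ is not strict. Assume $m\ge3$ and $m\ge r/2+1$. A curve $C\in\Pi$ with $\operatorname{cod}C\le r$ satisfies
$$\tau(C)\le\mu(C)<2r\le4(m-1)$$
by [10, Lem. (3.5)(viii)]. By a theorem of du Plessis and Wall [3], the inequality $\tau(C)<4(m-1)$ implies that $\Pi$ deforms the singularities of $C$ versally. So such a $C$ lies in $\Pi^+(\mathbf D)$ only if it lies in the boundary of $\Pi(\mathbf D)$. Together with (H2), this gives $\operatorname{cod}\Pi^+(\mathbf D)>r$. Versality also makes the jets of $s$ transversal to the $G^I$-orbits, so $Z(\mathbf D)$ is smooth by Lemma (2.4).

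Now let $Y$ be the Grassmannian of planes in $\mathbf P^N$, assume $r=3(N-2)$, and let $D$ be cut out by a general hypersurface of degree $m$. Restricting hypersurfaces to planes is a smooth map. So, by a dimension count and generic smoothness, the hypersurface contains no plane, the sets $Y(\infty)$ and $Y^+(\mathbf D)$ are empty, and $Z(\mathbf D)$ is finite and reduced. Hence the number of plane sections with diagram $\mathbf D$ is $\int P_{\mathbf D}/n(\mathbf D)$, which is a polynomial in $m$. For $N=4$, the range is $m\ge4$, as found for six nodes in [10, Thm. (4.1)].

## 5. The exact range

In this section we determine the values of the codimension and the $\delta$-invariant for which the conjecture is true. Every diagram satisfies $\delta(\mathbf D)\le\operatorname{cod}\mathbf D\le2\delta(\mathbf D)$, and for simple singularities $\operatorname{cod}=\mu$; see [10, Lem. (3.5)].

**Theorem (5.1).** *Let $1\le\delta\le r\le2\delta$. The following are equivalent:*

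*(i) the conjecture of Kleiman and Piene holds for every diagram $\mathbf D$ with $\operatorname{cod}\mathbf D=r$ and $\delta(\mathbf D)=\delta$;*

*(ii) every such diagram is strict;*

*(iii) $r\le12$ or $r\le\delta+3$.*

**Table (5.2). Four diagrams that are not strict**

| equation | diagram | $\operatorname{cod}$ | $\delta$ |
|---|---|---|---|
| $xyz(xy-z^2)$ | $2\mathbf D_6+\mathbf A_1$ | 13 | 9 |
| $yz(y^2z-x^3)$ | $\mathbf E_7+\mathbf A_5+\mathbf A_1$ | 13 | 8 |
| $z(y^4-x^3z)$ | $\mathbf E_6+\mathbf A_7$ | 13 | 7 |
| $y^3+x^4(x-t)^5$, $t\ne0$ | $\mathbf E_6+\mathbf E_8$ | 14 | 7 |

**Proof.** Theorem (4.1) shows that (i) and (ii) are equivalent.

Assume (ii) fails. Let $C=(C_1,\dots,C_n)$ be a degeneration of such a $\mathbf D$ with $\operatorname{cod}C\le r$. Then $\mathbf D$ is a sum of diagrams $\mathbf D^{(j)}$, possibly empty or disconnected, such that $C_j$ deforms to $\mathbf D^{(j)}$. At least one $C_j$ is a degeneration of $\mathbf D^{(j)}$. Since $\operatorname{cod}C\le r$, we may choose this $j$ so that $\operatorname{cod}C_j\le\operatorname{cod}\mathbf D^{(j)}$.

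By Lemma (5.3) below, $\mu(C_j)-\operatorname{cod}C_j\ge2$. By Lemma (5.4), therefore, $r\ge\operatorname{cod}C_j\ge13$. Furthermore, $\delta(C)\ge\delta$ by (B), and every germ has $\operatorname{cod}\ge\delta$. So the same lemma gives
$$r-\delta\ \ge\ \operatorname{cod}C-\delta(C)\ \ge\ \operatorname{cod}C_j-\delta(C_j)\ \ge\ 3.$$

Suppose $r-\delta=3$. Then $C_j$ is an ordinary quintuple point. Also $\delta(C)=\delta$, whence $\delta(\mathbf D^{(j)})=\delta(C_j)=10$. By the curve selection lemma, $C_j$ deforms to $\mathbf D^{(j)}$ over a disc. A $\delta$-constant family over a disc has a simultaneous normalization, by Teissier's theorem [6, Ch. II, §2]. So the nearby fiber consists of five smooth branches, any two of which meet once, transversally.

Its singularities are thus ordinary points, say of multiplicities $m_p$, and
$$\operatorname{cod}\mathbf D^{(j)}=10+\sum_p(m_p-2).$$
There is no quintuple point, since $\mathbf D^{(j)}$ is not the diagram of $C_j$. Two branches share only one point. So, apart from nodes, there is either one quadruple point or at most two triple points. Hence $\operatorname{cod}\mathbf D^{(j)}\le12<\operatorname{cod}C_j$, a contradiction. Thus $r-\delta\ge4$, and (iii) fails.

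For the converse, we first check that the diagrams in Table (5.2) are not strict. Consider a reduced plane curve of degree $m$ that is not a union of concurrent lines, and let $\mathbf D$ be its diagram. Choose a line at infinity that meets it in $m$ distinct points, and let $f(x,y)$ be the affine equation. For $t\ne0$, the polynomial $t^mf(x/t,y/t)$ defines an isomorphic curve, whose singular points approach the origin as $t\to0$. For $t=0$, it defines $m$ distinct lines through the origin. So some ordinary $m$-fold point is a degeneration of $\mathbf D$. Consequently,
$$\mathbf D\text{ is not strict if }\operatorname{cod}\mathbf D\ge\tbinom{m+1}2-2.\tag{5.1.1}$$

The first three equations in the table define plane quintics. They are singular only at coordinate points, where the types can be read off. As $\binom62-2=13$, statement (5.1.1) applies to them.

The fourth equation is Pham's. It defines an affine curve with an $\mathbf E_6$ at $(0,0)$ and an $\mathbf E_8$ at $(t,0)$. For $t=0$, it becomes $y^3+x^9$. The diagram of this germ is a chain of three free vertices of weight 3, so its codimension is $18-4=14$.

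Adjoining a fixed germ to a degeneration shows that a nonstrict diagram stays nonstrict when another diagram is added to it. Now assume (iii) fails, and set $e:=r-\delta$. Then $r\ge13$ and $4\le e\le r/2$. If $e\le6$, add $r-13$ nodes to the quintic diagram with $\operatorname{cod}-\delta=e$. If $e\ge7$, add $e-7$ cusps and $r-2e$ nodes to $\mathbf E_6+\mathbf E_8$. Either way, the result is a nonstrict diagram with the given $r$ and $\delta$. Thus (ii) fails. ∎

**Lemma (5.3).** *Let $C$ be a single germ with $\mu(C)-\operatorname{cod}C\le1$. If $C$ is a degeneration of $\mathbf D$, then $\operatorname{cod}\mathbf D<\operatorname{cod}C$.*

**Proof.** The origin lies in the closure of $\Lambda(\mathbf D)$, but not in $\Lambda(\mathbf D)$. So $\dim\Lambda(\mathbf D)\ge1$. Moreover,
$$\operatorname{cod}\mathbf D=\tau-\dim\Lambda(\mathbf D)\qquad\text{and}\qquad\tau\le\mu\le\operatorname{cod}C+1.$$
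Hence the lemma holds unless $\tau=\mu=\operatorname{cod}C+1$ and $\dim\Lambda(\mathbf D)=1$. Assume these equalities; we derive a contradiction.

Since $\tau=\mu$, Saito's theorem [21] provides coordinates in which $C$ is defined by a weighted homogeneous polynomial $f$, with positive weights. Let $d$ be its degree. The algebra $Q_0:=\mathbf C[x,y]/(f_x,f_y)$ is graded, Artinian and Gorenstein. Choose homogeneous polynomials $g_1,\dots,g_\mu$ giving a basis, with $g_\mu$ spanning the socle. Then $g_\mu$ has strictly the largest degree. The miniversal deformation is
$$f_t:=f+\textstyle\sum_it_ig_i.$$

Set $\omega_i:=d-\deg g_i$. For a weighted homogeneous germ, the equisingular stratum is the subspace on which all the $t_i$ with $\omega_i>0$ vanish; see [23] and [6, Ch. II, §2]. Here that stratum has dimension $\tau-\operatorname{cod}C=1$. So it is the $t_\mu$-axis, and $\omega_\mu\le0$, while $\omega_i>0$ for $i<\mu$.

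Let $\Gamma$ be a branch at $0$ of the closure of $\Lambda(\mathbf D)$. The flow of the Euler field $\xi:=\sum\omega_it_i\,\partial/\partial t_i$ carries fibers to isomorphic fibers. So $\xi$ is tangent to $\Gamma$.

As $\Gamma$ is not the $t_\mu$-axis, some $t_i$ with $i<\mu$ is nonzero on it. Choose a parameter $u$ on $\Gamma$ with $t_i=u^n$. Then $\xi u=(\omega_i/n)u$, and $\omega_i/n>0$. If $t_\mu$ vanished on $\Gamma$ to finite order $l\ge1$, then the equation $\xi t_\mu=\omega_\mu t_\mu$ would give $\omega_\mu=l\omega_i/n>0$. Hence $t_\mu=0$ on $\Gamma$.

Fix $t\in\Gamma-\{0\}$ near $0$. Then $f_t$ is $f$ plus terms of lower degree. Set $Q:=\mathbf C[x,y]/((f_t)_x,(f_t)_y)$, and filter it by weighted degree. Since $f_x,f_y$ is a regular sequence, the associated graded algebra is $Q_0$. So the $g_i$ form a basis of $Q$, and they identify $Q$ with the tangent space of $\Lambda$ at $t$. The hyperplane $t_\mu=0$ corresponds to the subspace $Q^-$ of elements of degree less than $\deg g_\mu$.

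All the critical points of $f_t$ lie near the origin. So the Kodaira–Spencer map at $t$ is the projection $Q\to Q/f_tQ$. Its kernel is tangent to $\Lambda(\mathbf D)$, which coincides with $\Gamma$ near $t$. Therefore $f_tQ\subset Q^-$.

But $Q^-$ contains no nonzero ideal. Indeed, a nonzero element of $Q$ has a nonzero leading form in $Q_0$, and some homogeneous multiple of that form spans the socle. The corresponding multiple of the element lies outside $Q^-$. Hence $f_t=0$ in $Q$.

On the other hand, Euler's identity gives $d\cdot f_t=\sum\omega_it_ig_i$ in $Q$. The right side is nonzero, since $t\ne0$ and $t_\mu=0$. This is the desired contradiction. ∎

**Lemma (5.4).** *Let $C$ be a single germ with $\mu(C)-\operatorname{cod}C\ge2$. Then $\operatorname{cod}C\ge13$ and $\operatorname{cod}C-\delta(C)\ge3$. The second bound is attained only if $C$ is an ordinary quintuple point.*

**Proof.** Each of the three numbers in question is a sum over the vertices of the diagram. By the definitions and by [10, proof of Lem. (3.5)], a vertex of weight $m$ contributes as follows:
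$$\begin{array}{l|ccc}
&\operatorname{cod}&\operatorname{cod}-\delta&\mu-\operatorname{cod}\\\hline
\text{root}&\binom{m+1}2-2&m-2&\binom{m-2}2\\
\text{other free vertex}&\binom{m+1}2-1&m-1&\binom{m-1}2\\
\text{satellite}&\binom{m+1}2&m&\binom m2
\end{array}$$
All the contributions are nonnegative.

By the proximity inequality, weights do not increase along a succession of vertices. A satellite of a vertex $V$ is preceded by an immediate successor of $V$, and both are proximate to $V$. So a satellite of weight $m$ forces the root to have weight at least $2m$. It is also preceded by an immediate successor of the root, which is free and of weight at least $m$. Let $m_R$ be the weight of the root.

Suppose $m_R\ge5$. Then the root alone gives both bounds. If $\operatorname{cod}-\delta=3$, then $m_R=5$, and every other vertex is free of weight 1. By minimality, there is no other vertex.

Suppose $m_R=4$. Then the root contributes 8, 2 and 1 to the three sums. So there is another free vertex of weight at least 3, or else a satellite of weight at least 2 along with a free nonroot predecessor of weight at least 2. In either case, $\operatorname{cod}\ge13$ and $\operatorname{cod}-\delta\ge4$.

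Suppose $m_R\le3$. Then the root and the satellites contribute nothing to $\mu-\operatorname{cod}$. So there are two other free vertices of weight 3, and $m_R=3$. Hence $\operatorname{cod}\ge14$ and $\operatorname{cod}-\delta\ge5$. ∎

**Example (5.5).** Statement (5.1.1) shows that the conjecture also fails within three classical classes of diagrams.

The dual of a general plane quartic has degree 12, with 28 nodes and 24 cusps. The codimension of its diagram is $76=\binom{13}2-2$. So the conjecture fails for nodes and cusps.

The nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ have twelve triple points and no other singularities, and $48>\binom{10}2-2$. So it fails for ordinary multiple points.

There is a sextic whose only singularity is an $\mathbf A_{19}$; see [2]. As $19=\binom72-2$, the conjecture fails for a single singular point.

**Remark (5.6).** Pham [18] used $y^3+x^9$ to show that the geometry of a versal deformation can jump within an equisingularity class. A related example, involving two types of equal codimension, was given by Alberich-Carramiñana and Roé [1, Ex. 5].

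In the opposite direction, Looijenga [16] and Wirthmüller [24] proved that versal deformations of weighted homogeneous unimodal singularities are topologically trivial along the modulus. The use of the socle in Lemma (5.3) follows their idea. The number $\mu-\operatorname{cod}$ is the modality [10, Rmk. (3.6)]. So the bound 12 in Theorem (5.1) has a simple meaning: 13 is the first codimension in which a singularity of modality at least 2 appears.
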